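\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sumstar}{\sideset{}{^*}\sum}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title{The hybrid Weyl bound for quadratic twists at almost all prime levels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\chi_q$ be a quadratic character of odd conductor $q$. For almost all prime levels $r\geq q^{2/5}$, we prove that every holomorphic newform $f$ of level $r$ and fixed weight $\kappa\geq 12$ satisfies $L(1/2,f\otimes\chi_q)\ll (rq^2)^{1/6+\eps}$. This is the Weyl bound in terms of the full conductor, and it halves the exponent of $r$ in a theorem of Petrow and Young. The main tool is a mean square estimate, over the level, for the error term in a twisted cubic moment. We also improve their bound at every prime level.
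\end{abstract}

\maketitle

\section{Introduction}

\subsection{Quadratic twists and the level aspect}
Let $q>1$ be odd and square-free, and let $\chi=\chi_q$ be the real primitive character of conductor $q$. Fix an even weight $\kappa\geq12$, and write $H^*_\kappa(N)$ for the set of newforms of weight $\kappa$, level $N$ and trivial nebentypus. The letter $r$ denotes a prime not dividing $q$. Put
\[
\mathcal F(r)=\bigcup_{q'\mid q}H^*_\kappa(rq').
\]
For $f\in\mathcal F(r)$ the twist $f\otimes\chi_q$ has conductor $rq^2$.

\begin{theorem}\label{thm:main}
If $R\geq q^{2/5}$, then
\begin{equation}\label{eq:main}
\sum_{R<r\leq 2R}\ \max_{f\in\mathcal F(r)}L(1/2,f\otimes\chi_q)^6\ll_{\kappa,\eps}(qR)^{2+\eps}.
\end{equation}
If $1\leq R<q^{2/5}$, the same estimate holds with an extra factor $R^{1/4}$ on the right.
\end{theorem}

\begin{corollary}\label{cor:weyl}
Let $\delta>0$ and $R\geq q^{2/5}$. For all but $O_{\kappa,\delta}(R^{1-5\delta})$ primes $r\in(R,2R]$, every $f\in\mathcal F(r)$ satisfies
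\begin{equation}\label{eq:weyl}
L(1/2,f\otimes\chi_q)\leq (rq^2)^{1/6+\delta}.
\end{equation}
For $R<q^{2/5}$ the same is true with an extra factor $r^{1/24}$ in \eqref{eq:weyl}.
\end{corollary}

Remark. The only average is over the level. The character is arbitrary, and \eqref{eq:weyl} holds for all the forms of a good level. There is no upper bound on $R$ in terms of $q$.

Conrey and Iwaniec \cite{CI} proved the Weyl bound $q^{1/3+\eps}$ for forms of level dividing $q$. Petrow and Young \cite{PY} extended their cubic moment to square-free levels and obtained
\begin{equation}\label{eq:PY}
L(1/2,f\otimes\chi_q)\ll (qr)^{1/3+\eps}.
\end{equation}
This is weaker than convexity in the $r$-aspect. It says that each single term in \eqref{eq:main} is $O((qR)^{2+\eps})$, while Theorem \ref{thm:main} gives that bound for the whole sum. Petrow and Young suggested that amplification might lower their exponent of $r$. Without any averaging, we confirm this as follows.

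\begin{theorem}\label{thm:all}
For every prime $r\nmid q$ and every $f\in\mathcal F(r)$,
\[
L(1/2,f\otimes\chi_q)\ll_{\kappa,\eps} q^{1/3+\eps}r^{5/18+\eps}.
\]
\end{theorem}

Several earlier hybrid bounds apply to characters that need not be real. Blomer and Harcos \cite{BH} proved the bound $(r^{1/4}q^{3/8}+r^{1/2}q^{1/4})(qr)^\eps$. Khan \cite{Kh1,Kh2} used second and fourth moments, and reached the Weyl exponent when $r$ and $q$ are primes of the same size. For fixed $q$, the strongest bounds for individual forms come from the fifth moment \cite{KY,BK,Ya}, which cannot give an exponent of $r$ below $1/5$.

We do not obtain \eqref{eq:weyl} at every level, and for $R<q^{2/5}$ we miss the Weyl bound by the factor stated in Corollary \ref{cor:weyl}. The exponent $1/3$ of $q$ is not improved. Unlike \cite{PY}, we treat only prime levels, odd $q$ and $\kappa\geq12$.

\subsection{An arithmetical application}
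Suppose that $(-1)^{\kappa/2}q$ is a fundamental discriminant and that $r$ is odd. Let $g=\sum c(n)e(nz)$ be the form of weight $(\kappa+1)/2$ and level $4r$ in Kohnen's plus space that corresponds to $f\in H_\kappa^*(r)$. Normalize the inner product as in \cite{Ko}. Combining Kohnen's formula with Corollary \ref{cor:weyl}, as in \cite[\S1.2]{PY}, gives
\[
\frac{|c(q)|^2}{\langle g,g\rangle}\ll q^{\frac{\kappa-1}{2}+\frac13+\eps}\,r^{\frac16+\eps}
\]
for every such $g$, at almost all prime levels $r\geq q^{2/5}$. The exponent of $r$ obtained in \cite{PY} is $1/3$.

\subsection{The twisted cubic moment on average over the level}
Twist the normalized cubic moment over $\mathcal F(r)$ by $\lambda_f(\ell)$. The main term has size $\ell^{-1/2}$. The error term is roughly $(\ell/r)^{1/2}E(r)$, where
\[
E(r)=\frac1{q\ell}\sum_{\psi\bmod q\ell}u(\psi)\overline\psi(r)S_1(\psi)S_2(\psi)S_3(\psi)S_4(\psi).
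\]
Here $u$ is bounded and the $S_i$ are pieces of Dirichlet $L$-functions. Taking absolute values gives $E(r)\ll (qr)^\eps$, and this suffices for Theorem \ref{thm:all}.

For Theorem \ref{thm:main} we take $\ell\asymp R$ and show that $\sum_r|E(r)|^2\ll(qR)^\eps$ on average over $\ell$. A direct use of Bessel's inequality would call for a sharp eighth moment of Dirichlet $L$-functions, which is not available. However, the level also shortens the sums: after Poisson summation, the product of the lengths of the $S_i$ is at most about $(q\ell)^2/R$. We attach at most one $S_i$ to the sum over $r$, and treat the others by the large sieve over the moduli $q\ell$. Nothing is lost when $R\geq q^{2/5}$.

The principal character needs separate treatment, because the available bound for it is too large when $R>q^2$. Apart from a factor $\chi(\ell)$, its contribution varies smoothly with the primes dividing $\ell$. We choose an amplifier that annihilates such functions.

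Amplification is due to Duke, Friedlander and Iwaniec \cite{DFI}. Averaging over the level to gain cancellation goes back to Iwaniec \cite{Iw}. Summing the error term of a moment over the places where large values occur is the idea behind Heath-Brown's twelfth moment \cite{HB}. The transformation of the moment itself is taken from \cite{CI,PY}.

\subsection{Structure of the paper}
Section \ref{sec:amp} constructs the amplifier. Section \ref{sec:initial} proves Theorem \ref{thm:all} and reduces Theorem \ref{thm:main} to Proposition \ref{prop:key}. That proposition occupies Sections \ref{sec:arith}--\ref{sec:recomb}.

Throughout, $R<r\leq2R$ and $Y=(qR)^\eps$. We write $A\lesssim B$ for $A\ll Y^{O(1)}B$. A quantity is negligible if it is smaller than a sufficiently large negative power of $qR$. A star on a sum over characters restricts it to primitive characters.

\section{The amplifier}\label{sec:amp}

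In proving Theorem \ref{thm:main} we may assume that $R$ is large and that $R\geq q^\eta$ for a fixed small $\eta>0$, since otherwise \eqref{eq:PY} suffices. Implied constants, including the exponent in $\lesssim$, may depend on $\eta$.

Let $R^{1/4}\leq L\leq R^{1/2}$. Let $\mathcal P$ be the set of primes in $(L,2L]$ not dividing $q$, so that $|\mathcal P|\asymp L/\log L$. Put $D=\lfloor Y^{c_1}\rfloor$, where $c_1$ is a sufficiently large absolute constant. Let $\mathcal V\subset\mathbb R^{\mathcal P}$ be the span of the vectors $(\chi(p)p^j)_{p}$ with $0\leq j<D$. For $f\in\mathcal F(r)$, let $a_f$ be the orthogonal projection of $(\lambda_f(p))_p$ onto $\mathcal V^\perp$. By Deligne's bound,
\begin{equation}\label{eq:af}
\sum_{p\in\mathcal P}a_f(p)\lambda_f(p)=\|a_f\|^2\leq4|\mathcal P|.
\end{equation}
Call $f$ \emph{exceptional} if $\|a_f\|^2<|\mathcal P|/2$.

\begin{lemma}\label{lem:exc}
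The number of exceptional forms in $\bigcup_{R<r\leq 2R}\mathcal F(r)$ is $\lesssim1$.
\end{lemma}

\begin{proof}
We use the large sieve of Duke and Kowalski \cite{DK}; see \cite{TZ} for a general version. It provides an absolute constant $c$ such that
\begin{equation}\label{eq:DK}
\sum_\pi\Big|\sum_{m\leq N}b_m\lambda_\pi(m)\Big|^2\ll N^{1+\eps}\sum_m|b_m|^2\qquad(N\geq \mathcal Q^c),
\end{equation}
where $\pi$ runs over distinct cuspidal representations of $PGL_2$ or $PGL_3$ of analytic conductor at most $\mathcal Q$. Our forms have square-free level, so their symmetric squares are cuspidal and distinct \cite[Appendix]{DK}. Choose $k=O_\eta(1)$ so that \eqref{eq:DK} applies with $N=(2L)^k$ to the forms and to their symmetric squares.

Let $(e_j)$ be an orthonormal basis of $\mathcal V$. Then
\[
\|a_f\|^2=|\mathcal P|+\sum_p\lambda_f(p^2)-\sum_j\Big(\sum_pe_j(p)\lambda_f(p)\Big)^2.
\]
Suppose that $|\sum_p\lambda_f(p^2)|\geq|\mathcal P|/4$. Raise this to the $k$th power. The terms with a repeated prime contribute $O(|\mathcal P|^{k-1})$. Hence the sum of $\lambda_{\mathrm{sym}^2f}(m)$ over products $m$ of $k$ distinct primes in $\mathcal P$ has absolute value $\gg|\mathcal P|^k$. By \eqref{eq:DK}, this happens for $\lesssim (L/|\mathcal P|)^k\lesssim1$ forms.

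Every other exceptional form has $(\sum_pe_j(p)\lambda_f(p))^2\geq|\mathcal P|/(4D)$ for some $j$. Use the Hecke relations to write $(\sum_pe_j(p)\lambda_f(p))^k=\sum_mb_m\lambda_f(m)$. Then $\sum b_m^2$ is the $2k$th moment of $\sum_pe_j(p)x_p$, with $x_p$ independent Sato--Tate variables. These are bounded and have mean zero, so $\sum b_m^2\ll_k1$. By \eqref{eq:DK}, there are $\lesssim D(DL/|\mathcal P|)^k\lesssim1$ such forms.
\end{proof}

\section{Initial structural steps}\label{sec:initial}

\subsection{The twisted moment}
Let $\omega_f=(qr)^{-1+o(1)}$ be the positive weights of \cite[\S8.1]{PY}. Define $\mathcal F(1)$ and its weights in the same way. For $(mn,q)=1$, the Petersson formula for newforms \cite[\S\S2--5]{PY} gives
\begin{equation}\label{eq:newform}
\sum_{f\in\mathcal F(r)}\omega_f\lambda_f(m)\lambda_f(n)=\Delta_{qr}(m,n)-\sum_{g\in\mathcal F(1)}\sum_\pm\omega_{g,\pm}\lambda_{g,\pm}(m)\lambda_{g,\pm}(n).
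\end{equation}
Here $\lambda_{g,\pm}(n)=\lambda_g(n)\pm r^{1/2}\lambda_g(n/r)$, the weights satisfy $0<\omega_{g,\pm}\ll\omega_g/r$, and
\[
\Delta_N(m,n)=\one_{m=n}+2\pi i^{-\kappa}\sum_{N\mid c}\frac{S(m,n;c)}cJ_{\kappa-1}\Big(\frac{4\pi\sqrt{mn}}c\Big).
\]
By \cite[\S8.2]{PY}, there are fixed smooth functions $V_1,V_2$ of rapid decay such that
\begin{equation}\label{eq:afe}
L(1/2,f\otimes\chi)^3=4\sum_{(d,qr)=1}\frac1d\sum_{m,n\geq1}\frac{\tau(m)\chi(mn)\lambda_f(m)\lambda_f(n)}{\sqrt{mn}}V_1\Big(\frac n{q\sqrt r}\Big)V_2\Big(\frac{d^2m}{q^2r}\Big).
\end{equation}

For $r_0\in\{1,r\}$, real $y_1,y_2\geq1$, and positive integers $A,B\leq(qr)^{O(1)}$ coprime to $qr_0$, define
\[
\mathcal S=\sum_{m,n\geq1}\frac{\tau(m)\chi(mn)}{\sqrt{mn}}V_1\Big(\frac{y_1n}{q\sqrt r}\Big)V_2\Big(\frac{y_2m}{q^2r}\Big)\sum_{qr_0\mid c}\frac{S(Am,Bn;c)}cJ_{\kappa-1}\Big(\frac{4\pi\sqrt{ABmn}}c\Big).
\]
The main technical estimate of Petrow and Young \cite[Proposition 8.2]{PY} is
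\begin{equation}\label{eq:Sbound}
\mathcal S\lesssim\Big(\frac{AB}{r_0}\Big)^{1/2}+\frac{r^{3/4}}{q^{1/2}r_0}.
\end{equation}
In their application $A$ and $B$ are composed of primes dividing $r/r_0$. Their analysis of $\mathcal S$ uses only that $AB$ is polynomially bounded and coprime to $qr_0$. We write $\mathcal S_{d,e}(r,b)$ for $\mathcal S$ with $r_0=r$, $A=1$, $B=b$, $y_1=e$ and $y_2=d^2$.

For $\ell\leq(qr)^{O(1)}$ coprime to $qr$, put
\[
\mathcal M(r,\ell)=\sum_{f\in\mathcal F(r)}\omega_fL(1/2,f\otimes\chi)^3\lambda_f(\ell).
\]

\begin{lemma}\label{lem:twist}
We have
\begin{equation}\label{eq:twist}
\mathcal M(r,\ell)-8\pi i^{-\kappa}\sum_{\substack{d\leq(qR)^2\\(d,qr)=1}}\frac1d\sum_{eb=\ell}\frac{\chi(e)}{\sqrt e}\mathcal S_{d,e}(r,b)\lesssim\frac1{\sqrt\ell}+\frac1{\sqrt r}+\frac{\sqrt\ell}r.
\end{equation}
In particular,
\begin{equation}\label{eq:Mbound}
\mathcal M(r,\ell)\lesssim\ell^{-1/2}+(\ell/r)^{1/2}+r^{-1/4}.
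\end{equation}
\end{lemma}

\begin{proof}
Insert \eqref{eq:afe}; the terms with $d>(qR)^2$ are negligible. Apply $\lambda_f(n)\lambda_f(\ell)=\sum_{e\mid(n,\ell)}\lambda_f(n\ell/e^2)$, replace $n$ by $en$, and use \eqref{eq:newform} at $(m,bn)$ with $b=\ell/e$. The Kloosterman sums in $\Delta_{qr}$ give the sum displayed in \eqref{eq:twist}. The diagonal $m=bn$ contributes $\lesssim\ell^{-1/2}$. It remains to bound the contribution of the oldforms.

Suppose first that $r\leq q^2$. The oldforms give the part of the expansion in \cite[Proposition 8.1]{PY} that involves $\Delta_q$. It carries a factor $1/(r+1)$, and its diagonal terms contribute $\lesssim1/r$. Its other terms are sums $\mathcal S$ with $r_0=1$. These are added up in \cite[\S8.3]{PY} by means of \eqref{eq:Sbound}. Since $(b,r)=1$, our twist only multiplies $B$ by $b$ and $y_1$ by $e$. The same summation therefore gives
\[
\lesssim r^{-1}(\ell^{1/2}+r^{3/4}q^{-1/2})\ll\ell^{1/2}r^{-1}+r^{-1/2}.
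\]

Now suppose that $r>q^2$. On the line $\Re s=1/2+\eps$, the series $\sum\tau(m)\chi(m)\lambda_{g,\pm}(m)m^{-s}$ and $\sum\chi(n)\lambda_{g,\pm}(bn)n^{-s}$ equal $L(s,g\otimes\chi)^2$ and $L(s,g\otimes\chi)$, respectively, times factors that are $\lesssim1$. By convexity, the first is $\lesssim q|s|^{O(1)}$. The approximate functional equation and the spectral large sieve \cite[Chapter 7]{IK} give $\sum_g\omega_g|L(s,g\otimes\chi)|\lesssim|s|^{O(1)}$. By Mellin inversion the oldforms contribute $\lesssim q/r\leq r^{-1/2}$.

This proves \eqref{eq:twist}, and \eqref{eq:Mbound} follows from \eqref{eq:Sbound}.
\end{proof}

\subsection{Amplification}
The central values $L(1/2,g\otimes\chi)$ are non-negative \cite{Wa,Gu}. Hence, for any real function $\mathcal A$ on $\mathcal F(r)$,
\begin{equation}\label{eq:positivity}
\omega_fL(1/2,f\otimes\chi)^3\mathcal A(f)^2\leq\sum_{g\in\mathcal F(r)}\omega_gL(1/2,g\otimes\chi)^3\mathcal A(g)^2.
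\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:all}]
Let $U=r^{1/6}Y$. Take $\mathcal A(g)=\sum_p(\lambda_f(p)\lambda_g(p)-\lambda_g(p^2))$, summed over the primes in $(U,2U]$ not dividing $qr$. Each term equals $1$ at $g=f$, so $\mathcal A(f)\gtrsim U$. The Hecke relations give $\mathcal A(g)^2=\sum_{\ell\ll U^4}x_\ell\lambda_g(\ell)$, with $\sum|x_\ell|\ll U^2$ and $\sum|x_\ell|\ell^{-1/2}\ll U$. By \eqref{eq:positivity} and \eqref{eq:Mbound},
\[
(qr)^{-1}L(1/2,f\otimes\chi)^3\lesssim U^{-1}+U^2r^{-1/2}+r^{-1/4}\lesssim r^{-1/6}.\qedhere
\]
\end{proof}

We return to the notation of Section \ref{sec:amp}.

\begin{proposition}\label{prop:key}
Let $d\leq(qR)^2$. For each $r$ let $a_r\in\mathcal V^\perp$ satisfy $\|a_r\|^2\ll L$. Then
\[
\sum_{R<r\leq2R}\Big|\frac1{L^2}\sum_{\substack{p_1,p_2\in\mathcal P\\p_1\neq p_2}}a_r(p_1)a_r(p_2)\mathcal S_{d,1}(r,p_1p_2)\Big|^2\lesssim\frac R{L^2}+\frac{L^2}R\,\Xi
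\]
with $\Xi=R^{1/2}$. If $L=R^{1/2}$ and $R\geq q^{2/5}$, this holds with $\Xi=1$.
\end{proposition}

\begin{corollary}
Theorem \ref{thm:main} follows from Proposition \ref{prop:key}.
\end{corollary}

\begin{proof}
Let $f_r$ attain the maximum at level $r$. By Lemma \ref{lem:exc} and \eqref{eq:PY}, the levels with $f_r$ exceptional contribute $\lesssim(qR)^2$. At the other levels put $a_r=a_{f_r}$ and $\mathcal A(g)=\sum_pa_r(p)\lambda_g(p)$. Then $\mathcal A(f_r)\gtrsim L$ by \eqref{eq:af}, and the right side of \eqref{eq:positivity} is
\[
\sum_pa_r(p)^2\big(\mathcal M(r,1)+\mathcal M(r,p^2)\big)+\sum_{p_1\neq p_2}a_r(p_1)a_r(p_2)\mathcal M(r,p_1p_2).
\]
The first sum is $\lesssim L$ by \eqref{eq:Mbound}. In the second we use \eqref{eq:twist}, whose right side is $\ll1/L$. By \eqref{eq:Sbound}, the terms of \eqref{eq:twist} with $e>1$ are $\lesssim R^{-1/2}+L^{-1/2}R^{-1/4}\ll1/L$. Since $\sum_p|a_r(p)|\ll L$, we obtain
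\[
\frac{L(1/2,f_r\otimes\chi)^3}{qR}\lesssim\frac1L+\sum_{d\leq(qR)^2}\frac1d\Big|\frac1{L^2}\sum_{p_1\neq p_2}a_r(p_1)a_r(p_2)\mathcal S_{d,1}(r,p_1p_2)\Big|.
\]
Square and sum over $r$. The result is $\lesssim R/L^2+L^2\Xi/R$. Take $L=R^{1/2}$ if $R\geq q^{2/5}$, and $L=R^{3/8}$ otherwise.
\end{proof}

\subsection{Dyadic subdivisions and Poisson summation}
From now on $d$ is fixed and omitted from the notation. We let $\ell=p_1p_2$ run over products of two distinct primes in $\mathcal P$, and put $B=L^2\asymp\ell$.

Open $\tau(m)$, subdivide dyadically and apply Poisson summation in three variables, as in \cite[\S\S8.5--8.6]{PY}. Up to a negligible error, $\mathcal S_{d,1}(r,\ell)$ becomes a sum of $\lesssim1$ expressions
\begin{equation}\label{eq:poisson}
\frac1{N^{1/2}C}\sum_{qr\mid c}w_C(c)\sum_{\mathbf m\in\mathbb Z^3}G_\ell(\mathbf m;c)K_\ell(\mathbf m;c),
\end{equation}
where $N=N_1N_2N_3\lesssim(q^2R)^{3/2}$, $C\leq(qR)^{O(1)}$, and
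\begin{align*}
G_\ell(\mathbf m;c)&=\frac1{c^3}\sum_{\mathbf x\bmod c}\chi(x_1x_2x_3)S(x_1x_2,\ell x_3;c)\,e\Big(\frac{\mathbf m\cdot\mathbf x}c\Big),\\
K_\ell(\mathbf m;c)&=\int_{\mathbb R^3}J_{\kappa-1}\Big(\frac{4\pi\sqrt{\ell x_1x_2x_3}}c\Big)e\Big(-\frac{\mathbf m\cdot\mathbf x}c\Big)w(\mathbf x)\,d\mathbf x.
\end{align*}
The weights are supported on $c\asymp C$ and $x_i\asymp N_i$, and do not depend on $\ell$. They are inert, meaning that their derivatives of each order are uniformly bounded after these variables are scaled to size $1$.

The terms with $m_1m_2m_3=0$ contribute $\lesssim1/R$ in total \cite[\S11.1]{PY}, which is acceptable for Proposition \ref{prop:key}. In the other terms we fix the signs of the $m_i$ and insert dyadic weights $w_i(|m_i|/M_i)$. Let $\mathcal T(r,\ell)$ denote one such piece of \eqref{eq:poisson}. Write $c=qrm_4$, and set
\begin{equation}\label{eq:params}
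M=M_1M_2M_3,\qquad M_4=\frac C{qR},\qquad P=\frac M{BC},\qquad X=\frac{C^2}{BN}.
\end{equation}

\section{Arithmetic part}\label{sec:arith}

Define
\[
\Gamma(m_1,m_2,m_3,m_4)=cq\,e\Big(-\frac{m_1m_2m_3}{\ell c}\Big)G_\ell(\mathbf m;c).
\]
We need a decomposition of $\Gamma$ into characters that displays its dependence on $r$.

\begin{lemma}\label{lem:arith}
There are numbers $\gamma(Q,\mathbf d)\geq0$ and $u(\psi,\mathbf d)$, with $|u|\leq1$, which do not depend on $r$ or the $m_i$, such that
\begin{multline}\label{eq:decomp}
\Gamma=\one_{r\nmid m_3}\,q^{3/2}\ell^{1/2}\sum_{Q\mid q\ell}\ \sum_{\substack{\mathbf d=(d_1,\dots,d_4)\\d_i\mid m_i}}\gamma(Q,\mathbf d)(d_1d_2d_3d_4)^{1/2}\\
\times\frac1Q\ \sumstar_{\psi\bmod Q}u(\psi,\mathbf d)\,\psi\Big(\frac{m_1m_2m_3}{d_1d_2d_3}\Big)\overline\psi\Big(\frac{rm_4}{d_4}\Big).
\end{multline}
Call $(Q,\mathbf d)$ regular if $\ell\mid Q$ and $(\ell,d_1d_2d_3d_4)=1$, and singular otherwise. Put
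\[
\rho=\frac Q{q\ell}\cdot\frac{d_1d_2d_3}{d_4}.
\]
For regular pairs, $\gamma$ depends only on $q_0=Q/\ell$ and $\mathbf d$. With all $d_i\leq(qR)^{O(1)}$, we have
\begin{equation}\label{eq:gammasums}
\sum_{\mathrm{regular}}\gamma\,(1+\rho)^{1/2}\lesssim1,\qquad\sum_{\mathrm{singular}}\gamma\,(1+\rho)^{1/4}\lesssim L^{-1/2}.
\end{equation}
The first sum may be taken over all $(q_0,\mathbf d)$ that are regular for some $\ell$. Finally, the sum of $\gamma$ over the pairs with $r\mid d_3$ is $\lesssim1/r$.
\end{lemma}

\begin{proof}
By the Chinese remainder theorem \cite[\S9]{PY}, we have $\Gamma=\chi(\ell)\Gamma_q\prod_{p\nmid q}\Gamma_p$, with factors described below. We expand each factor separately. Evaluating a character from one factor at the $d_i$ from another produces a constant of modulus one, which goes into $u$. Both $\gamma$ and $\rho$ are then products of local parts, and $1+\rho$ is at most the product of the corresponding local expressions.

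\emph{The primes dividing $q$.} Put $h=(q,m_4)$ and $k=(q,m_1m_2m_3)$, and write $R_k$ for the Ramanujan sum. By \cite[Lemma 10.2]{CI}, the factor $\Gamma_q$ vanishes unless $(h,k)=1$. In that case
\[
\Gamma_q=\chi_{q/h}(-1)\frac h{\varphi(k)}R_k(m_1)R_k(m_2)R_k(m_3)\,H\Big(m_1m_2m_3\overline{hk\ell rm_4};\frac q{hk}\Big).
\]
All that we need about $H$ is its expansion, for $(x,n)=1$,
\[
H(x;n)=\sum_{q_0\mid n}\ \sumstar_{\psi\bmod q_0}b(\psi,n)\psi(x),\qquad b(\psi,n)\ll q_0^{1/2}n^\eps.
\]
This follows from \cite[(11.7), (11.9)]{CI} and the bound for $g(\chi,\psi)$ proved there with Deligne's theorem, on grouping the characters by conductor. These formulas are also recorded in \cite[\S9]{PY}.

Fix $h,k,q_0$, so that $hkq_0\mid q$. Expand the Ramanujan sums, and detect the conditions defining $h$ and $k$ by M\"obius inversion. At primes dividing $q_0$, the character already enforces those conditions. We obtain $\lesssim1$ terms with $d_i\mid q/q_0$ and $h\mid d_4$, for which the local part of $\gamma$ may be taken to be
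\[
Y^{O(1)}\Big(\frac{q_0}q\Big)^{3/2}\frac{h\,(d_1,k)(d_2,k)(d_3,k)}{k\,(d_1d_2d_3d_4)^{1/2}}.
\]
This is $\lesssim(q_0/q)^{3/2}(hk)^{1/2}\leq1$. After multiplication by the local part of $\rho^{1/2}$, it is $\lesssim(q_0/q)^2k^2\leq1$.

\emph{The other primes.} Let $p\nmid q$ and $p^\nu\Vert c$. Put $c'=c/p^\nu$ and $\ell'=\ell/(\ell,p)$. Opening the Kloosterman sum and summing over $\mathbf x$ gives
\begin{equation}\label{eq:Gp}
\Gamma_p=e\Big(-\frac{m_1m_2m_3\overline{c'\ell'}}{(\ell,p)p^\nu}\Big)\sum_{\substack{y\bmod p^\nu,\ (y,p^\nu)=1\\ c'\ell y\equiv-m_3\bmod p^\nu}}e\Big(-\frac{m_1m_2y}{p^\nu}\Big).
\end{equation}
If $p\nmid\ell$, this is $1-\one_{p\mid(m_3,c)}$. So these primes together give
\[
\one_{r\nmid m_3}\sum_{\substack{n\mid(m_3,m_4)\\(n,q\ell)=1}}\mu(n).
\]
The term $n$ has $\mathbf d=(1,1,n,n)$, and its local parts are $\gamma=\mu(n)^2/n$ and $\rho=1$. Their sum is $\lesssim1$, and it is $\lesssim1/r$ if we require $r\mid n$.

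If $p\mid\ell$, then \eqref{eq:Gp} becomes
\[
\Gamma_p=\begin{cases}
e(-m_1m_2m_3\overline{c'\ell'}/p),&\nu=0,\\
\one_{p\mid m_3}R_p(m_1m_2)\,e(-m_1m_2m_3\overline{c'\ell'}/p^2),&\nu=1,\\
p\,\one_{p\Vert m_3}\one_{p\mid m_1m_2},&\nu\geq2.
\end{cases}
\]
In the first two cases use the identity
\[
e\Big(\frac xp\Big)=1-\frac p{p-1}\one_{p\nmid x}+\frac1{p-1}\ \sumstar_{\psi\bmod p}\tau(\overline\psi)\psi(x).
\]
Characters of conductor $p$ occur only with $\mathbf d=(1,1,1,1)$ and $\mathbf d=(1,1,p,p)$. Both have $\rho=1$, and we may take $\gamma=2$ and $\gamma=2/p$, respectively. The first is the regular term.

The rest of $\Gamma_p$ is a combination of the indicator functions of $d_i\mid m_i$ ($1\leq i\leq4$), with $d_1,d_2\mid p$ and $d_3,d_4\mid p^2$. Its coefficients $b_{\mathbf d}(p)$ are fixed rational functions of $p$. From the formulas above,
\begin{equation}\label{eq:bd}
b_{\mathbf d}(p)\ll\begin{cases}
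p^{-1},&\mathbf d=(1,1,1,1),\\
p,&p\text{ divides each of }d_1d_2,\ d_3,\ d_4,\\
1,&\text{otherwise.}
\end{cases}
\end{equation}
Here $\gamma=|b_{\mathbf d}(p)|(pd_1d_2d_3d_4)^{-1/2}$ and $1+\rho\ll d_1d_2d_3$. Therefore
\[
\gamma(1+\rho)^{1/4}\ll|b_{\mathbf d}(p)|\,p^{-1/2}(d_1d_2d_3)^{-1/4}d_4^{-1/2}\ll p^{-1/2}.
\]
A singular pair uses a non-regular term at $p_1$ or $p_2$. Multiplying the local bounds proves the lemma.
\end{proof}

Let $\Gamma^0$ be the part of \eqref{eq:decomp} with $Q=1$. It does not depend on the signs of the $m_i$.

\begin{lemma}\label{lem:principal}
For $\Re s_i=1+\eps$ we have
\[
\sum_{m_1,\dots,m_4\geq1}\frac{\Gamma^0(m_1,\dots,m_4)}{m_1^{s_1}\cdots m_4^{s_4}}=\mathcal D_r(\mathbf s)\prod_{p\mid\ell}\chi(p)\phi(p;\mathbf s).
\]
Here $\mathcal D_r(\mathbf s)\lesssim1$ is independent of $\ell$, and $x^j\partial_x^j\phi(x;\mathbf s)\ll_j|\mathbf s|^j/L$ for real $x\asymp L$.
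\end{lemma}

\begin{proof}
The series factors according to the proof above. Let $\mathcal D_r$ be the series obtained by using the factor $1-\one_{p\mid(m_3,c)}$ at every $p\nmid q$. It is $\lesssim1$, because the coefficients coming from $\Gamma_q$ with $q_0=1$ are $\lesssim d_1d_2d_3d_4$. Restoring the true factor at $p\mid\ell$ multiplies it by
\[
\phi(p;\mathbf s)=(1-p^{-s_3-s_4})^{-1}\sum_{\mathbf d}b_{\mathbf d}(p)\,d_1^{-s_1}\cdots d_4^{-s_4}.
\]
Each $d_i$ is a fixed power of $p$, so this formula makes sense for real $p$. By \eqref{eq:bd} every term is $O(1/p)$, and the bounds on the derivatives follow.
\end{proof}

\section{Weight functions}\label{sec:weights}

Choose a fixed bump function $w_4$ such that $w_4(m_4/M_4)=1$ whenever $w_C(qrm_4)\neq0$. For $\boldsymbol\tau\in\mathbb R^5$ put
\[
Z(\boldsymbol\tau;r,\ell)=(MM_4)^{-1/2}\sum_{m_1,\dots,m_4\geq1}\Gamma(\pm m_1,\pm m_2,\pm m_3,m_4)\prod_{i=1}^4m_i^{i\tau_i}w_i\Big(\frac{m_i}{M_i}\Big),
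\]
with the signs fixed in the definition of $\mathcal T$.

\begin{lemma}\label{lem:weights}
Up to a negligible error,
\begin{equation}\label{eq:Tformula}
\mathcal T(r,\ell)=q^{-3/2}R^{-1/2}\int_{\mathbb R^5}\ell^{i\tau_5}Z(\boldsymbol\tau;r,\ell)\,d\mu_r(\boldsymbol\tau).
\end{equation}
The complex measure $\mu_r$ is independent of $\ell$, and $|\mu_r|\leq\mu$ for a positive measure $\mu$ independent of $r$. There is $T\geq Y$ such that $\mu$ is supported on $|\tau_i|\leq T/Y$, and its total mass $W$ satisfies
\begin{equation}\label{eq:W}
W^2T^6(1+T^3/P)\lesssim1.
\end{equation}
Moreover, one of the following holds:
\begin{enumerate}
\item[(i)] $T\leq Y^{c_0}$ for an absolute constant $c_0$, and $W^2PX\lesssim1$;
\item[(ii)] $|\tau_1|,\dots,|\tau_4|\geq Y$ on the support of $\mu$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first separate $\ell$. The substitution $x_3\mapsto x_3B/\ell$ turns $K_\ell(\mathbf m;c)$ into $(B/\ell)K_B(m_1,m_2,m_3B/\ell;c)$, formed with the weight $w(x_1,x_2,x_3B/\ell)$. This weight is inert in $\ell$, so Mellin inversion removes $\ell$ from it at the cost of a factor $\ell^{iv}$ with $|v|\leq Y$. The phase $m_1m_2m_3/(\ell c)$ equals $m_1m_2(m_3B/\ell)/(Bc)$. It therefore suffices to study
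\[
\widetilde K=e\Big(\frac{m_1m_2m_3}{Bc}\Big)K_B(\mathbf m;c)
\]
for real $m_i$ with $|m_i|\asymp M_i$. This is done in the two main lemmas of \cite[\S10.4]{PY}, whose proofs treat the $m_i$ as real variables. They give the following, with errors that remain negligible after summation over $\mathbf m$:
\[
\widetilde K=\mathcal K\int_{|\mathbf v|\ll Y}\int F(\mathbf v,y)\Big(\frac{|m_1m_2m_3|}c\Big)^{iy}|m_1|^{iv_1}|m_2|^{iv_2}|m_3|^{iv_3}c^{iv_4}\,dy\,d\mathbf v.
\]

\emph{Oscillatory case: $X\leq Y^{-2}$.} Here $\widetilde K$ is negligible unless $M_i\asymp(BN)^{1/2}/N_i$ for each $i$, so that $P\asymp X^{-1/2}$. We have $\mathcal K=C^{3/2}N^{1/2}(MP)^{-1/2}$, $F\lesssim1$ and $y\ll Y$.

\emph{Non-oscillatory case: $X>Y^{-2}$.} Here $\widetilde K$ is negligible unless $M_iN_i\lesssim C$ for each $i$, so that $1+P\lesssim X$. We have $\mathcal K=NX^{-(\kappa-1)/2}$, $F\lesssim(1+|y|)^{-1/2}$ and $y\ll Y+P$. If $P\geq Y^2$, we may take $F$ supported on $|y|\asymp P$.

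In these statements $Y$ may be replaced by a bounded power of itself, which affects nothing below. Separate the weight $(C/c)w_C(c)$ by Mellin inversion, and absorb the powers of $qr$ into $\mu_r$. This gives \eqref{eq:Tformula}, and the uniform bounds for $F$ define $\mu$. The factor in front of the integral is
\[
\frac{\mathcal K(MM_4)^{1/2}}{qN^{1/2}C^2}=q^{-3/2}R^{-1/2}\,\mathcal K\Big(\frac M{NC^3}\Big)^{1/2}.
\]

In the oscillatory case we get $W\lesssim P^{-1/2}$ and $T\lesssim1$, so \eqref{eq:W} and (i) hold. In the other case $MN/C^3=P/X$, and we get
\[
W\lesssim P^{1/2}(1+P)^{1/2}X^{-\kappa/2},\qquad T\lesssim1+P.
\]
The left side of \eqref{eq:W} is then $\lesssim(1+P)^{10}X^{-\kappa}\lesssim1$. If $P$ is at most a suitable fixed power of $Y$, we are in case (i). Otherwise $|\tau_i|\asymp P$ for $i\leq4$, and we are in case (ii).
\end{proof}

\section{A mean square over the level}\label{sec:mean}

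Let $T\geq Y$, $|\tau_i|\leq T/Y$ and $X_i\gg1$ for $1\leq i\leq4$, with all parameters polynomially bounded in $qR$. Define
\[
S_i(\psi)=X_i^{-1/2}\sum_{n\geq1}\psi(n)n^{i\tau_i}w_i(n/X_i),
\]
and, for arbitrary numbers $|u(\psi)|\leq1$,
\[
E_Q(r)=\frac1Q\ \sumstar_{\psi\bmod Q}u(\psi)\overline\psi(r)S_1(\psi)S_2(\psi)S_3(\psi)S_4(\overline\psi).
\]
When $Q=1$ we assume in addition that all $|\tau_i|\geq Y$. Put
\begin{equation}\label{eq:Lambda}
\Lambda=\frac{T^3QRX_4}{X_1X_2X_3}.
\end{equation}

\begin{lemma}\label{lem:mean}
We have $E_Q(r)\lesssim T^3$ and
\begin{equation}\label{eq:mean1}
\sum_{R<r\leq2R}|E_Q(r)|^2\lesssim T^5(1+\Lambda)^{1/2}R^{1/2}.
\end{equation}
If $Q=q_0\ell$, with $q_0$ fixed and $\ell$ running over any set of integers $\asymp R$, then
\begin{equation}\label{eq:mean2}
\frac1R\sum_\ell\sum_{R<r\leq2R}|E_{q_0\ell}(r)|^2\lesssim T^5(1+\Lambda)\big(1+q_0^{1/2}R^{-5/4}\big),
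\end{equation}
where $\Lambda$ is evaluated at $Q=q_0R$.
\end{lemma}

\begin{proof}
\emph{Shortening the sums.} Fix $Q_1\asymp Q$, taking $Q_1=q_0R$ for \eqref{eq:mean2}. Let $H_i=\min(X_i,TQ_1/X_i)$. If $H_i<X_i$, apply Poisson summation to $S_i$. The zero frequency vanishes when $Q>1$, and is negligible when $Q=1$ because $|\tau_i|\geq Y$. Frequencies beyond $H_i$ are negligible by integration by parts. After rescaling the variable of integration by $Q/Q_1$, we obtain, up to a negligible error,
\[
|S_i(\psi)|\ll T^{1/2}\int_{x\asymp1}\Big|H_i^{-1/2}\sum_{0<|n|\leq H_i}\overline\psi(n)e(-xnX_i/Q_1)\Big|\,dx.
\]
We may thus assume that every $H_i\gg1$. Conjugating where necessary, each of the four factors in $E_Q$ is $\ll T^{1/2}$ times an average of absolute values of polynomials
\[
F_i(\psi)=H_i^{-1/2}\sum_{1\leq n\ll H_i}b_{i,n}\psi(n),\qquad|b_{i,n}|\leq1.
\]
Neither the coefficients nor the average depend on $\psi$ or on $Q\asymp Q_1$. We suppress this average from the notation. By the definition of the $H_i$ and \eqref{eq:Lambda},
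\begin{equation}\label{eq:lengths}
H_i\ll(TQ)^{1/2},\qquad H_1H_2H_3H_4\ll\Lambda Q^2/R.
\end{equation}
Relabel so that $H_1\leq H_2\leq H_3\leq H_4$. For $I\subset\{1,2,3,4\}$, write $F_I$ and $H_I$ for the products over $i\in I$, and $I'$ for the complement of $I$. Orthogonality and the divisor bound give
\begin{equation}\label{eq:orth}
\frac1Q\sum_{\psi\bmod Q}|F_I(\psi)|^2\lesssim1+H_I/Q.
\end{equation}
For two factors this is $\lesssim T$. Cauchy's inequality now gives $E_Q(r)\lesssim T^3$.

\emph{Duality.} Let $\sum_r|z_r|^2=1$ and $U(\psi)=\sum_r\overline{z_r}\psi(r)$. Then
\[
\Big|\sum_rz_rE_Q(r)\Big|^2\ll T^4\Big(\frac1Q\sum_{\psi\bmod Q}|F_I(\psi)U(\psi)|^2\Big)\Big(\frac1Q\ \sumstar_{\psi\bmod Q}|F_{I'}(\psi)|^2\Big).
\]
The polynomial $F_IU$ has length $O(RH_I)$, and its coefficients have $\ell^2$-norm $\lesssim1$. Hence
\begin{equation}\label{eq:bessel}
\sum_r|E_Q(r)|^2\lesssim T^4\Big(1+\frac{RH_I}Q\Big)\frac1Q\ \sumstar_{\psi\bmod Q}|F_{I'}(\psi)|^2.
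\end{equation}
The extremal $z_r$ depend on $Q$, but they no longer appear. Taking $I=\{1,2\}$, we have $H_I\ll Q(\Lambda/R)^{1/2}$ by \eqref{eq:lengths}. Together with \eqref{eq:orth}, this proves \eqref{eq:mean1}.

\emph{The average over $\ell$.} Distinct fractions with denominators $q_0\ell$ differ by $\gg(q_0R^2)^{-1}$. The large sieve \cite[Chapter 7]{IK} therefore gives
\[
\sum_\ell\ \sumstar_{\psi\bmod q_0\ell}|F_{I'}(\psi)|^2\lesssim q_0R^2+H_{I'}.
\]
By \eqref{eq:bessel}, the left side of \eqref{eq:mean2} is
\[
\lesssim T^4\Big(1+\frac{H_I}{q_0}\Big)\Big(1+\frac{H_{I'}}{q_0R^2}\Big).
\]
If $R\geq q_0$, take $I=\emptyset$. Then $H_{I'}\ll\Lambda q_0^2R$, and the bound is $\lesssim T^4(1+\Lambda)$. If $R<q_0$, take $I=\{4\}$. By \eqref{eq:lengths},
\[
H_I\ll(Tq_0R)^{1/2}\leq T^{1/2}q_0,\qquad H_{I'}\ll(\Lambda q_0^2R)^{3/4}.
\]
The bound is now $\lesssim T^{9/2}(1+\Lambda^{3/4}q_0^{1/2}R^{-5/4})$. This proves \eqref{eq:mean2}.
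\end{proof}

\section{Recombination}\label{sec:recomb}

It is enough to prove Proposition \ref{prop:key} with $\mathcal S_{d,1}$ replaced by one piece $\mathcal T$. In case (i) of Lemma \ref{lem:weights}, write $Z=Z^0+Z'$, where $Z^0$ comes from $\Gamma^0$. In case (ii), put $Z^0=0$ and $Z'=Z$. In either case Lemma \ref{lem:mean} applies to every term of $Z'$. Decompose $\mathcal T=\mathcal T^0+\mathcal T'$ accordingly in \eqref{eq:Tformula}.

\subsection{Bounding $\mathcal T^0$}
Apply Mellin inversion to the four weights in $Z^0$ on the lines $\Re s_i=1+\eps$. We may truncate at $|\mathbf s|\leq Y^{c_0+1}$. By Lemma \ref{lem:principal}, the dependence on $\ell=p_1p_2$ is then through $\chi(p_1)\Phi(p_1)\chi(p_2)\Phi(p_2)$, where
\[
\Phi(x)=x^{i\tau_5}\phi(x;\mathbf s),\qquad x^j\Phi^{(j)}(x)\ll_jY^{(c_0+1)j}/L.
\]
Take $c_1\geq c_0+2$ in Section \ref{sec:amp}. By Jackson's theorem, $\Phi$ differs on $[L,2L]$ from a polynomial of degree less than $D$ by $O_j(Y^{-j})$, for every $j$. Since $a_r\in\mathcal V^\perp$, the sum $\sum_pa_r(p)\chi(p)\Phi(p)$ is negligible. Up to a negligible error we therefore have
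\[
\sum_{p_1\neq p_2}a_r(p_1)a_r(p_2)\chi(p_1p_2)\Phi(p_1)\Phi(p_2)=-\sum_pa_r(p)^2\Phi(p)^2\ll\frac1L.
\]
By \eqref{eq:params}, $MM_4=PXB^2N/(qR)$. Using $W^2PX\lesssim1$ and $N\lesssim(q^2R)^{3/2}$, we find
\[
\frac1{L^2}\sum_{p_1\neq p_2}a_r(p_1)a_r(p_2)\mathcal T^0(r,p_1p_2)\lesssim\frac{W(MM_4)^{1/2}}{q^{3/2}R^{1/2}L^3}\lesssim\frac{N^{1/2}}{q^2RL}\lesssim\frac1L.
\]
After squaring and summing over $r$, this contributes $\lesssim R/L^2$.

\subsection{Bounding $\mathcal T'$}
For a function of $r$ and $\ell$, write
\[
\|\Psi\|^2=\frac1B\sum_\ell\sum_{R<r\leq2R}|\Psi(r,\ell)|^2.
\]
By Cauchy's inequality and $\|a_r\|^2\ll L$, the contribution of $\mathcal T'$ to Proposition \ref{prop:key} is $\ll\|\mathcal T'\|^2$. We claim that, uniformly on the support of $\mu$,
\begin{equation}\label{eq:Zclaim}
\|Z'\|\lesssim q^{3/2}L\,T^3(1+T^3/P)^{1/2}\,\Xi^{1/2}.
\end{equation}
Given this, \eqref{eq:Tformula}, \eqref{eq:W} and Minkowski's inequality yield $\|\mathcal T'\|^2\lesssim L^2\Xi/R$, as required.

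To prove \eqref{eq:Zclaim}, insert \eqref{eq:decomp} and write $\one_{r\nmid m_3}=1-\one_{r\mid m_3}$. The condition $r\mid m_3$ replaces $d_3$ by its least common multiple with $r$. If $r\nmid d_3$, this shortens the third sum by a factor $r$, and so gains $r^{-1/2}$ in its normalization. The pairs with $r\mid d_3$ already have total weight $\lesssim1/r$. By the pointwise bound in Lemma \ref{lem:mean}, the terms with $r\mid m_3$ are $\lesssim q^{3/2}LT^3R^{-1/2}$ for each $r$ and $\ell$. Their norm is $\lesssim q^{3/2}LT^3$.

What remains of $Z'$ is
\[
q^{3/2}\ell^{1/2}\sum_{Q,\mathbf d}\gamma(Q,\mathbf d)E_Q(r),
\]
where $E_Q$ is formed with $X_i=M_i/d_i$ and with numbers $u(\psi)$ independent of $r$. By \eqref{eq:params} and \eqref{eq:Lambda},
\[
\Lambda=\frac{T^3QRM_4}{M}\cdot\frac{d_1d_2d_3}{d_4}\asymp\frac{T^3}P\,\rho,\qquad\text{so}\qquad1+\Lambda\ll(1+T^3/P)(1+\rho).
\]
Applying \eqref{eq:mean1} to every pair, for each $\ell$, and summing by \eqref{eq:gammasums}, gives \eqref{eq:Zclaim} with $\Xi=R^{1/2}$.

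Finally, suppose that $L=R^{1/2}$ and $R\geq q^{2/5}$. For the singular pairs we again use \eqref{eq:mean1}. It loses a factor $R^{1/4}$ in the norm, which the factor $L^{-1/2}$ in \eqref{eq:gammasums} cancels. For the regular pairs we fix $q_0$ and $\mathbf d$ and apply \eqref{eq:mean2}. This is allowed because $\ell\asymp B=R$. Since $q_0^{1/2}R^{-5/4}\leq1$, each such pair contributes
\[
\lesssim q^{3/2}L\,T^{5/2}(1+T^3/P)^{1/2}\,\gamma\,(1+\rho)^{1/2}
\]
to the norm. The first bound in \eqref{eq:gammasums} now gives \eqref{eq:Zclaim} with $\Xi=1$. This completes the proof of Proposition \ref{prop:key}, and hence of Theorem \ref{thm:main}.

\end{document}
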